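# Static black holes with a prescribed horizon shape in asymptotically AdS₄ spacetime

Claude

*Autonomous unpublished manuscript*

## Abstract

Static black holes in a globally AdS₄ background need not have a round horizon. The examples known in Einstein–Maxwell theory are either numerical or small perturbations of a vacuum solution. We prove that every horizon shape can be approached in this theory. For any metric $\gamma$ on $S^2$ and any large $\lambda$, there is a static black hole with the round conformal boundary whose horizon metric equals $\lambda^2\gamma$, up to an error smaller than any given power of $1/\lambda$. The error cannot be removed for general $\gamma$. As consequences, the ratio of the equatorial to the polar circumference takes every positive value, and every finite subgroup of $O(3)$, including the trivial one, is the full spatial isometry group of a solution. The proof rests on a positivity identity which excludes static zero modes of the planar Reissner–Nordström–AdS solution at every wave number and every non-extremal charge.

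## 1. Introduction

A static, asymptotically flat electro-vacuum black hole with a connected, non-extremal horizon is spherically symmetric [1]. A negative cosmological constant weakens this rigidity, even if the conformal boundary is required to be the round $\mathbb R\times S^2$ of global anti-de Sitter (AdS) spacetime.

Kichakova, Kunz, Radu and Shnir [2] found numerically static black holes with axial symmetry only. Their horizons are oblate in Einstein–scalar theory and prolate in Einstein–Yang-Mills theory, and the deformation was small in all cases studied. They also conjectured that non-spherical static black holes exist in Einstein–Maxwell theory, supported by an electric multipole at infinity.

Such solutions were then obtained numerically by Costa *et al.* for a dipole [3], and by Herdeiro and Radu for multipoles with discrete symmetries only [4]. Chruściel, Delay and Klinger proved existence for small boundary data near Schwarzschild–AdS, apart from one value of the mass [5, 6]. With a round boundary, the horizons in their theorem are nearly round. Deformed horizons have also been produced by changing the boundary metric [7] or by adding sigma-model matter [8]. The paper [4] ends by asking whether every two-geometry of spherical topology is the horizon of a static Einstein–Maxwell–AdS black hole, and, if not, which ones are.

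The purpose of this work is to answer that question up to scale and closure. Some smooth metrics are never horizons, since horizons are real analytic. However, **every metric on $S^2$, once enlarged, is a horizon up to an arbitrarily small error**. To show this we prove existence for boundary potentials $2\pi T\mu(x)$, where $T$ is a large temperature and $\mu$ is any smooth function, with no symmetry or smallness assumption. The electric field then has an effect of order one on the geometry.

The solutions look locally like charged black branes. This picture is familiar from the fluid/gravity correspondence [9, 10], where it leads to a formal derivative expansion; see also the perturbative solutions in [11]. The new step which turns it into an existence proof is the non-degeneracy of the charged brane. We prove this in a constant mean curvature gauge. That choice was suggested by the monotonicity of the Hawking mass found by Bray [12] and used in AdS by Ambrozio [13]. The remaining tools are standard in the theory of conformally compact metrics [14, 15] and in gluing constructions.

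Section 2 sets up the framework. Section 3 states and proves the results, and Section 4 contains an example and some open problems. The planar limit is treated in the Appendix. No numerical input is used.

## 2. A general framework

### 2.1 The problem and basic setup

We set the AdS radius to one and consider the action

$$
I=\frac1{16\pi G}\int d^4x\sqrt{-g}\,\big(R+6-F_{\alpha\beta}F^{\alpha\beta}\big),\qquad F=dA .
$$

Static, purely electric solutions will be constructed through their Euclidean section $\mathcal M=\mathbb R^2\times S^2$. We write $z=\sqrt{2y}\,e^{i\tau}$ for a point of the plane, $x$ for a point of the sphere, and $\gamma_0$ for the unit round metric.

Call a pair $(g,A)$ *admissible* if $g$ is invariant under the action of $O(2)$ on $z$, while $A$ is invariant under rotations and odd under reflections. Then

$$
g=N^2d\tau^2+g^{(3)},\qquad A=V\,d\tau, \tag{2.1}
$$

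with all fields independent of $\tau$, and $d^*A=0$ automatically. For $\varepsilon=1/(2\pi T)$, the corresponding Lorentzian fields are $-\varepsilon^{-2}N^2dt^2+g^{(3)}$ and $\varepsilon^{-1}V\,dt$. They solve the Einstein–Maxwell equations exactly when

$$
\mathrm{Ric}(g)+3g+S=0,\qquad d^*dA=0,\qquad
S_{\alpha\beta}=2F_{\alpha\nu}F_\beta{}^{\nu}-\tfrac12 g_{\alpha\beta}F_{\nu\rho}F^{\nu\rho}. \tag{2.2}
$$

The sign of $S$ is reversed because we keep $A$ real in Euclidean signature.

### 2.2 The boundary conditions

At $y=0$ we require $g$ and $A$ to be smooth on $\mathcal M$. The usual continuation to Kruskal coordinates then gives a regular bifurcate Killing horizon with Hawking temperature $T$, on which $V=0$.

At infinity we require that $y^{-2}g$ extend as a $C^2$ metric to $1/y=0$, and that

$$
y^{-2}g\big|_{\rm boundary}=d\tau^2+\varepsilon^{-2}\gamma_0,\qquad V\to\mu(x). \tag{2.3}
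$$

The Lorentzian conformal boundary is thus $-dt^2+\gamma_0$, and the boundary potential is $2\pi T\mu$. Below, a *static black hole* means an admissible solution of (2.2) with these boundary conditions.

### 2.3 Quantities of interest

The horizon metric $g_H$ is the metric induced on $\{z=0\}$. If it has axial and equatorial symmetry, we follow [2] and measure its deformation by $L_e/L_p$, the ratio of the equatorial to the polar circumference. The horizon is oblate if this ratio exceeds one, and prolate if it is less than one.

A family of tensors on $S^2$ is called *bounded* if it is bounded in every $C^m(\gamma_0)$. For such tensors, $O(\varepsilon^n)$ means $\varepsilon^n$ times a bounded family.

### 2.4 The analytic approach

As in [2], we use the Einstein–DeTurck equations [16]. Given an admissible reference pair $(\bar g,\bar A)$, put $g=\bar g+h$, $A=\bar A+a$, $u=(h,a)$, and

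$$
\Psi(u)=\Big(2(\mathrm{Ric}(g)+3g+S)-\pounds_\xi g,\ \ d^*_g\,dA\Big),\qquad
\xi^\alpha=g^{\nu\rho}(\Gamma^\alpha_{\nu\rho}-\bar\Gamma^\alpha_{\nu\rho}).
$$

If $\Psi(u)=0$, the Bianchi identity gives

$$
\Delta\xi+\mathrm{Ric}(\xi)=0 . \tag{2.4}
$$

When $\mathrm{Ric}<0$ and $|\xi|\to0$ at infinity, the maximum principle for $|\xi|^2$ forces $\xi=0$, so that (2.2) holds [14].

On admissible pairs the linearization of $\Psi$ at $u=0$ is

$$
\mathcal L=\mathcal D+\mathcal K,\qquad \mathcal D=(\Delta_L+6)\oplus\Delta_H . \tag{2.5}
$$

Here $\Delta_L$ and $\Delta_H$ are the Lichnerowicz and Hodge Laplacians. The operator $\mathcal K$ is of first order, and each of its coefficients contains $\bar F$ or $\nabla\bar F$.

We shall use the following results of Lee ([15], Theorem C, Propositions D and F, and Chapter 6). Consider an asymptotically hyperbolic four-manifold with a smooth conformal compactification. Let $C^{m,1/2}_\delta$ be the intrinsic Hölder space of tensors which decay like the $\delta$-th power of a boundary defining function.

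**(L1)** As maps $C^{m+2,1/2}_\delta\to C^{m,1/2}_\delta$, the operator $\Delta_L+6$ is Fredholm of index zero for $0<\delta<3$, and so is $\Delta_H$ on one-forms for $1<\delta<2$. In each case the kernel is the $L^2$ kernel, and there is no indicial root in the stated interval.

**(L2)** Let $0<\delta<\delta'<3$. If $h\in C^{2,1/2}_\delta$ and $(\Delta_L+6)h\in C^{m,1/2}_{\delta'}$, then $h\in C^{m+2,1/2}_{\delta'}$.

## 3. Static black holes with a prescribed horizon

### 3.1 The model

For a real constant $\mu$, define

$$
b(\mu)=\frac{1+\sqrt{1+3\mu^2}}3,\qquad Q=\mu b,\qquad 2M=b^3+\mu^2b . \tag{3.1}
$$

The planar Reissner–Nordström–AdS solution, or *brane*, is

$$
\bar g=f\,d\tau^2+\frac{dy^2}{f}+r^2(dx_1^2+dx_2^2),\qquad \bar A=\Big(\mu-\frac Qr\Big)d\tau, \tag{3.2}
$$

where

$$
r=y+b,\qquad f=r^2-\frac{2M}r+\frac{Q^2}{r^2}.
$$

Since $\mu^2=b(3b-2)$, we have $f=0$ and $df/dr=2$ at $r=b$. Hence (3.2) is smooth on $\mathbb R^2\times\mathbb R^2$. At this fixed temperature the horizon radius $b$ takes every value in $[2/3,\infty)$. The Ricci eigenvalues are $-3\pm Q^2/r^4$, so

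$$
\mathrm{Ric}(\bar g)\le-\frac2b\,\bar g . \tag{3.3}
$$

Now let $\mu$ be a smooth function on $S^2$. Our reference pair $(g_\varepsilon,A_\varepsilon)$ is obtained from (3.2) by inserting $\mu(x)$ in (3.1) and replacing $dx_1^2+dx_2^2$ by $\varepsilon^{-2}\gamma_0$. It is smooth on $\mathcal M$, has a smooth conformal compactification, and satisfies (2.3).

### 3.2 The results

**Theorem 1.** *Let $B\subset C^\infty(S^2)$ be bounded. There is $T_0$ such that, for every $\mu\in B$ and $T\ge T_0$, there is a static black hole with temperature $T$ and boundary potential $2\pi T\mu$. With $\varepsilon=1/(2\pi T)$, its horizon metric satisfies*

$$
\varepsilon^2g_H=b(\mu)^2\gamma_0+\varepsilon\,\mathcal R_\varepsilon(\mu). \tag{3.4}
$$

*Both $\mathcal R_\varepsilon(\mu)$ and $\frac d{ds}\mathcal R_\varepsilon(\mu+s\nu)$ are bounded, uniformly for $T\ge T_0$, $\mu,\nu\in B$ and $|s|\le1$. Every element of $O(3)$ which preserves $\mu$ up to sign is an isometry of the solution.*

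**Theorem 2.** *Let $\gamma$ be a smooth Riemannian metric on $S^2$, and let $p$ be a positive integer. For all sufficiently large $\lambda$ there are a static black hole and a diffeomorphism $\vartheta$ of $S^2$ such that, for every $m$,*

$$
\|\vartheta^*g_H-\lambda^2\gamma\|_{C^m(\gamma)}\le C_m\lambda^{-p}. \tag{3.5}
$$

*On the other hand, the horizon metric of every static black hole is real analytic. In particular, a metric whose curvature is constant on an open set, but not everywhere, is not a horizon at any scale.*

**Corollary 3.** *Every number in $(0,\infty)$ is exactly the ratio $L_e/L_p$ of some static black hole with axial and equatorial symmetry.*

**Corollary 4.** *Let $G$ be the isometry group of some metric on $S^2$. There is a static black hole for which both $g_H$ and the spatial metric $g^{(3)}$ have isometry group exactly $G$. Every finite subgroup of $O(3)$ occurs in this way.*

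### 3.3 The linearized problem

In this subsection and the next, $\mu$ ranges over a bounded set and $\varepsilon\le1$. Constants do not depend on $\mu$ or $\varepsilon$.

Put $w=1+y$. Near a point $(y_0,\tau_0,x_0)$, take $\gamma_0$-normal coordinates $x$ centred at $x_0$, and use a unit ball in the chart

$$
(z,\ x/\varepsilon)\quad\text{if }y_0\le1,\qquad\quad
\big(\ln(y/y_0),\ y_0(\tau-\tau_0),\ y_0x/\varepsilon\big)\quad\text{if }y_0>1 .
$$

In these charts $g_\varepsilon$ is uniformly positive definite and bounded with all derivatives. The norm of $C^{m,1/2}_\delta$ is the supremum, over all charts, of $w(y_0)^\delta$ times the local Hölder norm. It is $O(3)$-invariant and does not depend on $\mu$. We denote by $\mathcal X$ and $\mathcal Y$ the spaces of admissible pairs in $C^{2,1/2}_{7/4}$ and $C^{0,1/2}_{7/4}$. The same definitions apply on the brane, with Cartesian $x$ and $\varepsilon=1$.

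In each chart $\mu(x)-\mu(x_0)=O(\varepsilon/w)$, and the components of $\gamma_0$ differ from $\delta_{ij}$ by $O(\varepsilon^2/w^2)$. The $\mu$-derivatives of the chart components of (3.2) are $O(1/w)$. Therefore $(g_\varepsilon,A_\varepsilon)$ differs from the exact brane with parameter $\mu(x_0)$ by $O(\varepsilon w^{-2})$, with all derivatives. It follows that

$$
\Psi(0)=O(\varepsilon w^{-2}),\qquad dA_\varepsilon=O(w^{-2}),\qquad \mathrm{Ric}(g_\varepsilon)\le-c\,g_\varepsilon , \tag{3.6}
$$

where the last inequality holds for small $\varepsilon$ and some $c>0$. In particular, the coefficients of $\mathcal K$ are $O(w^{-2})$.

**Lemma 5.** *There are $y_*$ and $C$ such that, for all $u\in\mathcal X$,*

$$
\|u\|_{\mathcal X}\le C\Big(\|\mathcal Lu\|_{\mathcal Y}+\sup_{y\le y_*}|u|\Big). \tag{3.7}
$$

*The same estimate holds on the brane for $u$ periodic in $x_1,x_2$.*

*Proof.* Write $a=\hat a\sqrt f\,d\tau$ and $U=|u|=(|h|^2+\hat a^2)^{1/2}$. As $y\to\infty$ the sectional curvatures tend uniformly to $-1$, so

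$$
(\Delta_L+6)h=\nabla^*\nabla h-2h+2(\mathrm{tr}\,h)g_\varepsilon+o(1)h,
$$

$$
\Delta_Ha=\big(-\Delta\hat a-(2+o(1))\hat a\big)\sqrt f\,d\tau .
$$

The second formula is Bochner's. Its zeroth-order coefficient is $\mathrm{Ric}^\tau{}_\tau+|d\ln\sqrt f|^2$, which tends to $-3+1$. For large $y_*$, Kato's inequality now gives

$$
(-\Delta-\tfrac{17}8)U\le|\mathcal Du|\qquad\text{where } y\ge y_*,\ U>0 .
$$

We also have $-\Delta w^{-\delta}=(\delta(3-\delta)+o(1))w^{-\delta}$. After increasing $y_*$,

$$
(-\Delta-\tfrac{17}8)w^{-\delta}\ge\tfrac1{32}w^{-\delta}\qquad\text{for }\delta=\tfrac32,\ \tfrac74 .
$$

Set

$$
C_1=32\sup_{y\ge y_*}w^{7/4}|\mathcal Du|+\sup_{y=y_*}w^{7/4}U .
$$

The function $w^{3/2}(U-C_1w^{-7/4})$ is non-positive at $y=y_*$ and tends to zero at infinity. Suppose that it has a positive maximum $C_2$. Then $U-C_1w^{-7/4}-C_2w^{-3/2}$ has an interior maximum equal to zero, at which $-\Delta-\frac{17}8$ applied to it is negative. This is impossible, so $U\le C_1w^{-7/4}$ for $y\ge y_*$.

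In this region $w^{7/4}|\mathcal Ku|\le Cy_*^{-2}\|u\|_{\mathcal X}$. We insert these bounds in the Schauder estimate

$$
\|u\|_{\mathcal X}\le C\big(\|\mathcal Lu\|_{\mathcal Y}+\sup w^{7/4}|u|\big),
$$

and absorb the term with $y_*^{-2}$ by taking $y_*$ large. ∎

The essential input is the following statement, proved in the Appendix.

**Proposition 6.** *On the brane (3.2), for every $\mu\in\mathbb R$, the only solution $u\in\mathcal X$ of $\mathcal Lu=0$ is $u=0$.*

**Lemma 7.** *For small $\varepsilon$, the map $\mathcal L:\mathcal X\to\mathcal Y$ is invertible and $\|\mathcal L^{-1}\|\le C$.*

*Proof.* Suppose that there are $\varepsilon_j\to0$, $\mu_j$ and $u_j$ with $\|u_j\|_{\mathcal X}=1$ and $\|\mathcal L_ju_j\|_{\mathcal Y}\to0$. By (3.7), $|u_j|$ is bounded below at some points $(z_j,x_j)$ with $y_j\le y_*$. Pass to a subsequence along which $z_j$ and $\mu_j(x_j)$ converge. In the coordinates $(z,x/\varepsilon_j)$ centred at $x_j$, the backgrounds converge locally smoothly to a brane. A further subsequence of $u_j$ converges in $C^2_{\rm loc}$ to a non-zero element of $\mathcal X$ in the kernel of the brane operator. This contradicts Proposition 6. Hence $\|u\|_{\mathcal X}\le C\|\mathcal Lu\|_{\mathcal Y}$ for small $\varepsilon$.

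It remains to prove surjectivity at fixed $\varepsilon$. By (L1) and formal self-adjointness, the range of $\mathcal D$ is the annihilator of its kernel. Averaging over $O(2)$ shows that $\mathcal D:\mathcal X\to\mathcal Y$ also has index zero. The operator $\mathcal K$ is compact, being of first order with decaying coefficients. Thus $\mathcal L$ is injective and of index zero. ∎

### 3.4 The nonlinear problem: proof of Theorem 1

We first enlarge $B$ so that it is $O(3)$-invariant, is symmetric under $\mu\to-\mu$, and contains the segments in the statement.

*Existence.* On a fixed small ball of $\mathcal X$, the remainder $\mathcal N(u)=\Psi(u)-\Psi(0)-\mathcal Lu$ obeys

$$
\|\mathcal N(u)-\mathcal N(u')\|_{\mathcal Y}\le C(\|u\|_{\mathcal X}+\|u'\|_{\mathcal X})\|u-u'\|_{\mathcal X}.
$$

By (3.6) and Lemma 7, the map $u\mapsto-\mathcal L^{-1}(\Psi(0)+\mathcal N(u))$ is a contraction of a ball whose radius does not depend on $\varepsilon$. Its unique fixed point $u(\mu)$ has norm $O(\varepsilon)$. Schauder estimates give the same bound in every $C^{m,1/2}_{7/4}$.

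By (3.6), $\mathrm{Ric}(g)<0$ for small $\varepsilon$. The vector $\xi$ decays, so (2.4) gives $\xi=0$, and (2.2) holds. Uniqueness implies

$$
u(\mu\circ R)=R^*u(\mu)\qquad\text{for }R\in O(3), \tag{3.8}
$$

and that $\mu\to-\mu$ changes only the sign of $A$. This proves the statement on isometries.

*Behaviour at infinity.* Fix $\varepsilon$. Since $a=O(w^{-7/4})$ in norm, $V-\mu=O(y^{-3/4})$. The metric equation reads

$$
(\Delta_L+6)h=-\Psi_1(0)+O(w^{-7/2}),
$$

where $\Psi_1$ is the first component of $\Psi$. In an orthonormal frame, $y^2\Psi_1(0)$ is smooth in $(1/y,\tau,x)$ up to the boundary. Since $2$ is not an indicial root, there is $h_2$, with $y^2h_2$ smooth in the same sense, such that $(\Delta_L+6)(h-h_2)=O(w^{-3})$. By (L2), $h-h_2\in C^{m,1/2}_{11/4}$ for all $m$. Hence $y^{-2}g$ is $C^2$ up to the boundary and satisfies (2.3).

*The horizon.* The bound on $u$ gives (3.4) with $\mathcal R_\varepsilon$ bounded in $C^0$. A direct use of the higher Hölder norms would lose a factor $1/\varepsilon$ for each derivative along $S^2$. We avoid this loss by using the rotations.

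Let $\mu_s$ depend smoothly on finitely many parameters $s$, with all $s$-derivatives in bounded sets. The comparison with the brane which led to (3.6) can be differentiated in $s$. It shows that every $s$-derivative of $\Psi_s(0)$ is $O(\varepsilon)$ in $\mathcal Y$. Moreover, $\Psi_s(u)-\Psi_s(0)$ is a smooth function of $s$ and of the two-jet of $u$. It vanishes at $u=0$ and has uniformly bounded derivatives.

By the implicit function theorem, $u(\mu_s)$ is smooth in $s$. Differentiate $\Psi_s(u(\mu_s))=0$. The highest $s$-derivative of $u$ is acted on by $D\Psi_s(u)$, which is uniformly invertible. Every other term is an $s$-derivative of $\Psi_s(0)$, or contains a factor of $u$ or of a lower $s$-derivative of $u$. By induction, all $s$-derivatives of $u(\mu_s)$ are $O(\varepsilon)$ in $\mathcal X$.

Apply this to the family $(\mu+s\nu)\circ R$, with $R\in SO(3)$. By (3.8), the derivatives in $R$ are Lie derivatives along the rotation generators. Thus all iterated Lie derivatives of $\mathcal R_\varepsilon$ and of $d\mathcal R_\varepsilon/ds$ along these generators are bounded in $C^0(\gamma_0)$. The generators span every tangent plane of $S^2$, so all $C^m$ norms are bounded. ∎

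### 3.5 Prescribing the horizon

*Proof of Theorem 2.* By uniformization we may assume that $\gamma=e^{2\phi}\gamma_0$. Choose a constant $c$ with $\beta:=ce^\phi\ge1$, and put

$$
\varepsilon=c/\lambda,\qquad \mu_1=\sqrt{\beta(3\beta-2)},\qquad \gamma_*=\beta^2\gamma_0=\varepsilon^2\lambda^2\gamma . \tag{3.9}
$$

Then $\mu_1$ is smooth and positive, $b(\mu_1)=\beta$, and $\dot b(\mu_1)>0$, where $\dot b=db/d\mu$. Let $\mathcal H(\mu)$ denote the right-hand side of (3.4).

We construct functions $\mu_n=\mu_1+O(\varepsilon)$ and diffeomorphisms $\vartheta_n=\mathrm{id}+O(\varepsilon)$ such that

$$
\vartheta_n^*\mathcal H(\mu_n)=\gamma_*+\varepsilon^n\varrho_n,\qquad \varrho_n\text{ bounded}. \tag{3.10}
$$

For $n=1$ this is Theorem 1, with $\vartheta_1=\mathrm{id}$.

Assume (3.10). There are no non-zero transverse traceless tensors on $S^2$, so elliptic theory gives

$$
\varrho_n=\chi\gamma_*+\pounds_X\gamma_*
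$$

with a bounded function $\chi$ and a bounded vector field $X$. Set

$$
\mu_{n+1}=\mu_n-\varepsilon^n\frac{\beta\chi}{2\dot b(\mu_1)},\qquad
\vartheta_{n+1}=\vartheta_n\circ\exp(-\varepsilon^nX),
$$

where $\exp$ denotes the time-one flow. The bound on $d\mathcal R_\varepsilon/ds$ gives

$$
\mathcal H(\mu_{n+1})=\mathcal H(\mu_n)-\varepsilon^n\chi\gamma_*+O(\varepsilon^{n+1}).
$$

The flow removes the term $\varepsilon^n\pounds_X\gamma_*$, so (3.10) holds for $n+1$. Each step uses Theorem 1 on a bounded set, and finitely many steps suffice. Taking $n=p+2$ and dividing by $\varepsilon^2$ gives (3.5).

For the last assertion, recall that $d^*A=0$. In harmonic coordinates, (2.2) is then an elliptic system with analytic nonlinearity, so $g$ is analytic [17]. The horizon is the fixed point set of a group of isometries. It is therefore totally geodesic, and hence an analytic submanifold. This is the familiar argument from the vacuum case [18]. ∎

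*Proof of Corollary 3.* Use (3.9) with $\beta=\exp(s_0+s\cos^2\theta)$, where $|s|\le s_0$. The solutions have axial and equatorial symmetry, and

$$
\frac{L_e}{L_p}=\frac{\pi}{\int_0^\pi e^{s\cos^2\theta}d\theta}+O(\varepsilon)
$$

uniformly in $s$. The leading term decreases from $\infty$ to $0$ as $s$ runs over $\mathbb R$. Choose $s_0$ so that the desired value lies strictly between the leading terms at $s=\pm s_0$, and then take $\varepsilon$ small. The ratio is continuous in $s$, so it attains that value. ∎

*Proof of Corollary 4.* Let $G=\mathrm{Isom}(\gamma)$. A compact group of Möbius transformations is conjugate to a subgroup of $O(3)$. We may therefore take $G\subset O(3)$, with $\phi$ and $\mu_1$ invariant. The solution with profile $\mu_1$ is $G$-invariant, and $\varepsilon^2g_H\to\gamma_*$ smoothly as $\varepsilon\to0$.

By Ebin's theorem [19], any metric sufficiently close to $\gamma_*$ has an isometry group conjugate to a subgroup of $\mathrm{Isom}(\gamma_*)=G$. Since $\mathrm{Isom}(g_H)$ also contains the compact Lie group $G$, it equals $G$. An isometry of $g^{(3)}$ preserves the horizon, which is the boundary of the spatial slice, and is determined by its restriction to it. Hence $\mathrm{Isom}(g^{(3)})=G$.

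Now let $G\subset O(3)$ be finite. Choose a disc whose diameter is smaller than its distance to each of its other $G$-translates, and three linearly independent points $p_1,p_2,p_3$ in it. Let $\phi$ be the $G$-invariant sum of disjoint radial bumps, with a single peak of height $i$ at each point of $Gp_i$. Make the bumps so narrow that their support carries less than half of the area of $e^{2\phi}\gamma_0$.

An isometry of this metric is a Möbius map. By the area condition, it sends some open set on which $\phi=0$ into the set where $\phi=0$. It is thus a local isometry of $\gamma_0$ there, so it belongs to $O(3)$ and preserves $\phi$. After composition with an element of $G$ it fixes $p_1$. It then fixes the nearest points $p_2,p_3$ of the other two orbits, and is the identity. Hence $\mathrm{Isom}(e^{2\phi}\gamma_0)=G$. ∎

## 4. Further remarks

The solutions of [2] suggested that a static horizon deforms only slightly, in a direction selected by the matter model. We have shown that a Maxwell field alone produces oblate and prolate horizons of any excentricity, and approximates every other shape. Embedding $U(1)$ in $SU(2)$ gives the same conclusions in Einstein–Yang-Mills theory, and duality gives magnetic versions.

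The dipole $\mu=\mathcal E\cos\theta$ is a simple illustration. These black holes have no net charge, and (3.4) gives

$$
\frac{L_e}{L_p}=\frac{2\pi}{\int_0^\pi\big(1+\sqrt{1+3\mathcal E^2\cos^2\theta}\,\big)d\theta}+O(1/T).
$$

For $\mathcal E\ne0$ and large $T$ they are prolate, so they realize the conjecture of [2] at any value of $\mathcal E$. Since $\ln b=\ln\frac23+\frac34\mu^2+O(\mu^4)$, the limiting metric has equatorial Gauss curvature $\frac94(1-\frac32\mathcal E^2)$. The horizon thus has a negatively curved waist for $\mathcal E^2>2/3$ and large $T$. This agrees qualitatively with the peanut shape found numerically in [3].

Our solutions need a boundary source and a large area. Which geometries occur at a fixed area remains open, as does the exact realization of a given analytic metric. We have not studied dynamical stability or the holographic stress tensor.

## Appendix A. The planar limit

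This Appendix proves Proposition 6. Let $\rho$ be the proper distance from the horizon of the brane, and let a prime denote $d/d\rho$. Put

$$
N=\sqrt f=r',\qquad \omega=\frac{N'}N,\qquad H=\frac{2N}r,\qquad E=\frac Q{r^2}.
$$

Here $H$ is the mean curvature of the surfaces $\rho=\text{const}$ in a static slice, and $E$ is the electric field. A direct computation gives

$$
H'=H\Big(\omega-\frac H2\Big)=\frac{2(3Mr-2Q^2)}{r^4}>0, \tag{A.1}
$$

because $3Mb-2Q^2=b^3$. This inequality is what makes the argument work for every non-extremal charge.

### A.1 A single Fourier mode

We first consider a complex solution $u\in\mathcal X$ proportional to $e^{ikx_1}$ and independent of $x_2$. By rotation invariance this covers every wave vector. Such a solution lives on a toroidal quotient of the brane, where (L2) applies.

By elliptic regularity, all derivatives of $u$ are $O(r^{-7/4})$ in norm. Then $(\Delta_L+6)h=O(r^{-15/4})$, and (L2) gives

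$$
|h|=O(r^{-11/4}),\qquad |a|=O(r^{-7/4}), \tag{A.2}
$$

with all derivatives.

The linearized DeTurck vector $\mathrm{div}\,h-\frac12\nabla\mathrm{tr}\,h$ decays and satisfies (2.4). By (3.3) it vanishes, so $u$ solves the linearization of (2.2).

It now suffices to show that $u=\pounds_Z(\bar g,\bar A)$ for a smooth vector field $Z$ with $|Z|\to0$. Indeed, the vanishing of the DeTurck vector then reads $\Delta Z+\mathrm{Ric}(Z)=0$, which forces $Z=0$.

### A.2 The modes with $k\ne0$

*The gauge.* We suppress the factor $e^{ikx_1}$. A radial displacement $\zeta\partial_\rho$ changes the mean curvature perturbation $\delta H$ by $P\zeta$, where

$$
P=H'+\frac{k^2}{r^2}>0 .
$$

We choose $\zeta=-\delta H/P$. This function is smooth and odd in $\rho$, and $\zeta=O(r^{-3/4})$ by (A.2). Next we remove $h_{\rho i}$ by a tangential field with

$$
(Z^i)'=-r^{-2}(h_{\rho i}+\partial_i\zeta),\qquad Z^i(\infty)=0 .
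$$

This leaves $\delta H=0$ unchanged. The functions $Z^i$ are even in $\rho$ and $O(r^{-11/4})$. The total gauge vector is therefore smooth at the horizon and decays in norm.

The perturbation now takes the form

$$
\delta g=2\Big[nN^2d\tau^2+q\,d\rho^2+r^2\big((\sigma+s)dx_1^2+(\sigma-s)dx_2^2+2\tilde s\,dx_1dx_2\big)\Big],
\qquad \delta A=v\,d\tau, \tag{A.3}
$$

and $\delta H=0$ means $\sigma'=Hq/2$. The radial displacement does not affect $s$ or $\tilde s$. Hence, with all $\rho$-derivatives,

$$
n,\ q,\ \sigma,\ v=O(r^{-3/4}),\qquad s,\ \tilde s=O(r^{-11/4}). \tag{A.4}
$$

The $(\rho,x_2)$ Einstein equation is $k\tilde s'=0$, so $\tilde s=0$.

*The equations.* Introduce

$$
\psi=\sigma-s,\qquad j=Nr^2s',\qquad e=r^2\Big(\frac{v'}N-E(n+q)\Big).
$$

The quantity $e/r^2$ is the perturbation of the radial electric field in an orthonormal frame. These definitions give

$$
\psi'=\frac H2q-\frac j{Nr^2},\qquad v'=\frac{Ne}{r^2}+NE(n+q). \tag{A.5}
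$$

The field equations give

$$
r^2Pq+k^2\psi=2Ee, \tag{A.6}
$$

$$
H(n'-\omega q)-\frac{k^2}{r^2}(n+\psi)=-\frac{2Ee}{r^2}, \tag{A.7}
$$

$$
n'-\omega q=s'-\Big(\omega-\frac H2\Big)n+\frac{2Ev}N, \tag{A.8}
$$

$$
j'=\tfrac12k^2N(n+q), \tag{A.9}
$$

$$
e'=\frac{k^2v}N-QHq . \tag{A.10}
$$

They arise as follows.

- Equation (A.6) is the Hamiltonian constraint $R^{(3)}=-6+2|E|^2$. In the gauge $\delta H=0$ one has $\delta R^{(3)}=2k^2\psi/r^2+2Pq$.
- Equation (A.7) is the Gauss equation $G^\rho{}_\rho=3-|E|^2$, valid to first order. The hypersurfaces $\rho=\text{const}$ have scalar curvature $2k^2(n+\psi)/r^2$.
- Equation (A.8) is the Codazzi equation $\delta R_{\rho1}=-2ikEv/N$, where $\delta R_{\rho1}=-ik\big[(n+\psi)'+(\omega-\frac H2)n-(\omega+\frac H2)q\big]$.
- Equation (A.9) is $\delta(R^1{}_1-R^2{}_2)=0$.
- Equation (A.10) is Gauss's law, $(e+2Q\sigma)'=k^2v/N$.

Add (A.6), divided by $r^2$, to (A.7). Then use (A.8) and (A.1). The result is

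$$
r^3P(n-q)=2(j+2Qv). \tag{A.11}
$$

*The positivity identity.* The system has real coefficients, so we may treat real and imaginary parts separately. From (A.5), (A.9) and (A.10),

$$
(ev-\psi j)'=\frac{k^2v^2}N+\frac{Ne^2}{r^2}+\frac{j^2}{Nr^2}
-\frac Nr\,q\,(j+2Qv)+\frac N2(n+q)(2Ee-k^2\psi).
$$

By (A.11) and (A.6), the last two terms equal

$$
-\tfrac12Nr^2Pq(n-q)+\tfrac12Nr^2Pq(n+q)=Nr^2Pq^2 .
$$

We obtain

$$
\boxed{\ (ev-\psi j)'=\frac{k^2v^2}N+\frac{Ne^2}{r^2}+\frac{j^2}{Nr^2}+Nr^2Pq^2\ } \tag{A.12}
$$

At the horizon, $v$ and $j$ are $O(\rho^2)$, while $e$ and $\psi$ are bounded. At infinity, (A.4) gives $e,j=O(r^{1/4})$ and $v,\psi=O(r^{-3/4})$. Thus $ev-\psi j$ vanishes at both ends.

Integrating (A.12) gives $v=e=j=q=0$. Then (A.6) gives $\psi=0$, and (A.11) gives $n=0$. Finally $s'=0$ and $s\to0$, so $s=\sigma=0$. The mode is pure gauge, as required.

### A.3 The homogeneous mode

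For $k=0$ we remove $h_{\rho i}$ by a decaying tangential field. This gives the form (A.3), without any condition on $\delta H$. Both shear components obey $(Nr^2s')'=0$. They are regular at the horizon and decay, so they vanish.

The remaining fields are tangent to the family

$$
\hat N^2d\tau^2+e^{2q}d\rho^2+\hat r^2(dx_1^2+dx_2^2),\qquad A=\hat V\,d\tau .
$$

With $D=e^{-q}\partial_\rho$, the field equations for this family have the first integrals

$$
\hat Q=\frac{\hat r^2D\hat V}{\hat N},\qquad
\hat c=\frac{\hat N}{D\hat r},\qquad
2\hat M=\hat r^3+\frac{\hat Q^2}{\hat r}-\hat r(D\hat r)^2,\qquad
\hat\mu=\hat V+\frac{\hat c\,\hat Q}{\hat r}.
$$

They also imply

$$
2D\hat N=\hat c\Big(3\hat r-\frac{\hat Q^2}{\hat r^3}-\frac{(D\hat r)^2}{\hat r}\Big). \tag{A.13}
$$

The variations of the four integrals are constant in $\rho$. Evaluating at infinity with (A.2) gives $\delta\hat c=\delta\hat\mu=0$.

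At the horizon $v=0$, so $\delta(\hat Q/\hat r)=0$ there. Smoothness also gives $\delta(D\hat N)=0$ at $\rho=0$. The variation of (A.13) at the horizon therefore reduces to

$$
\Big(3+\frac{\mu^2}{b^2}\Big)\delta\hat r(0)=0 .
$$

Hence $\delta\hat r(0)=0$, and then $\delta\hat Q=\delta\hat M=0$.

It follows that $\zeta=\delta\hat r/N$ is smooth, odd and decaying. Subtracting the gauge transformation generated by $\zeta\partial_\rho$ makes $\delta\hat r$ vanish identically. The relations $\delta\hat M=0$, $\delta\hat c=0$ and $\delta\hat\mu=0$ then give $q=0$, $n=0$ and $v=0$. This mode is also pure gauge.

### A.4 General bounded solutions

Let $\mathcal X_0$ and $\mathcal Y_0$ be the subspaces of $x$-independent elements of $\mathcal X$ and $\mathcal Y$. For $k\in\mathbb R^2$ define

$$
\mathcal L(k)=e^{-ik\cdot x}\mathcal L\,e^{ik\cdot x}:\mathcal X_0\to\mathcal Y_0 .
$$

This is a polynomial of degree two in $k$ with bounded operators as coefficients. We have just shown that each $\mathcal L(k)$ is injective. Lemma 5 and the Arzelà–Ascoli theorem then give

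$$
\|U\|_{\mathcal X_0}\le C_k\|\mathcal L(k)U\|_{\mathcal Y_0}. \tag{A.14}
$$

Now let $u\in\mathcal X$ satisfy $\mathcal Lu=0$, and regard $u$ as a bounded function of $x$ with values in $\mathcal X_0$. Fix $k$, and let $\chi(x)$ be a Schwartz function whose Fourier transform is supported within distance $\eta\le1$ of $k$. Put $W=e^{-ik\cdot x}(\chi*u)$. Then $W$ is bounded, and its spectrum lies in the ball of radius $\eta$. Bernstein's inequality gives, for each multi-index $\alpha$ with $|\alpha|\le2$,

$$
\sup_x\|\partial_x^\alpha W\|_{\mathcal X_0}\le C\eta^{|\alpha|}\sup_x\|W\|_{\mathcal X_0}.
$$

By translation invariance, $\mathcal L(k-i\partial_x)W=0$. Thus $\mathcal L(k)W$ is a sum of terms containing one or two $x$-derivatives of $W$, and (A.14) yields

$$
\sup_x\|W\|_{\mathcal X_0}\le C_k'\,\eta\,\sup_x\|W\|_{\mathcal X_0}.
$$

For small $\eta$ this forces $W=0$. The Fourier transform of $u$ in $x$, taken as a tempered distribution, therefore vanishes near every $k$. Hence $u=0$, which proves Proposition 6. ∎
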